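\documentclass[11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{empheq}
\usepackage{fullpage}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\oi}{\mathcal{O}}
\newcommand{\pring}{K[\mathbb{X}]}
\newcommand{\vgen}[1]{\langle #1\rangle_{K}}
\newcommand{\igen}[1]{\langle #1\rangle_{\pring}}
\newcommand{\size}[1]{\lvert #1\rvert}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A determinantal approach to the order ideal polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

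\begin{abstract}
  Braun and Pokutta showed that the degree-compatible order ideals
  supporting a border basis of a zero-dimensional ideal are the integral
  points of an explicit polytope. We derive their theorem, over every
  field, from one identity: the determinant of a block triangular matrix
  is the product of the determinants of its diagonal blocks.
  Degree-compatibility makes the blocks square, the whole determinant
  tests for a border basis, and each factor tests the inequalities of one
  degree. We also give a short proof, valid in every characteristic, that
  finding an order ideal of maximum weight is NP-hard.
\end{abstract}
\maketitle

\section{Introduction}

Border bases describe a zero-dimensional ideal $I\subseteq\pring$ by means
of a basis of $\pring/I$ consisting of monomials and closed under taking
divisors. A Gr\"obner basis also provides such a set of monomials, but only
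one selected by a term ordering. Dropping the ordering gives more choices,
and it raises the question of which choices are possible. We refer to
\cite{KK06} for the classical algorithm and to \cite{Rob26} for a recent
account of the theory.

\subsection{Polyhedral characterizations of border bases}

Braun and Pokutta \cite[Theorem~3.2]{BP09} answered this question for
degree-compatible order ideals, which have a prescribed number of monomials
in each degree. Those that support a border basis of $I$ correspond to the
integral points of the \emph{order ideal polytope} $P(I)$. They also proved
that optimizing a linear function over these points is NP-hard
\cite[Theorem~5.3]{BP09}. In \cite{BP16} they gave a polytope for all order
ideals supporting a border basis (see Remark~\ref{rem:all}), and Hashemi,
Kreuzer and Pourkhajouei \cite{HKP17} enumerated these order ideals for
ideals of points.

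The work in the theorem on $P(I)$ comes from a mismatch. The inequalities
involve only the leading forms of $I$, one degree at a time, whereas
supporting a border basis is a condition on $I$ as a whole. The proof in
\cite{BP09} connects the two by a chain of four equivalences. It passes from
independence in each degree to a direct sum in each degree, then to a direct
sum in each truncation of the ring, then to a global direct sum with
cumulative dimension counts, and finally to the same direct sum with
degree-wise counts. The links are justified by appeals to filtration and
dimension arguments, whose details are left to the reader.

\subsection{Matrices of residue classes}

Our tools are elementary and have a long history. Writing the residue
classes of monomials as the columns of a matrix is the basis of the
algorithms in \cite{MB82,FGLM93}, and testing an order ideal by the
invertibility of a submatrix occurs, e.g., in \cite{HKP17}. Bases of
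$\pring/I$ adapted to the degree are the \emph{degree filtered bases} of
\cite{KLR19}. The identification of the associated graded ring with the
quotient by the leading forms is classical (see \cite[Section~2]{KLR19}, and
\cite{KR08} for its use with border bases); we reprove the one line of it
that we need. Elimination by degree blocks is familiar from multivariate
interpolation \cite{dBR92}. A block triangular matrix also appears in
\cite[Definition~3.3]{BP09}. It holds the coefficients of elements of $I$,
and it is used there only to reformulate the polytope after the theorem has
been proved. Finally, describing independent sets by rank inequalities goes
back to Edmonds \cite{Edm71}.

\subsection*{Our contribution}

The characterization and the hardness result are due to Braun and Pokutta.
We contribute shorter proofs.

\begin{description}
\item[The characterization from one determinant]
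  We read the right-hand sides of all degree and rank constraints of $P(I)$
  off a single block triangular matrix. The determinant identity
  \eqref{eq:det} then replaces the entire chain of equivalences and gives
  both directions at once. There is no induction on the degree and no
  intermediate direct sum decomposition. From the proof in \cite{BP09} we
  keep only the reading of $0/1$ vectors as sets of monomials and the
  evaluation of the rank inequalities at such a set.

\item[Hardness over every field]
  We replace the Vandermonde forms in the reduction of \cite{BP09} by
  differences of two variables. The proof becomes a substitution, and it no
  longer depends on the characteristic.
\end{description}

\subsection*{Outline}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:polytope}
proves the characterization and derives the form of the inequalities used in
computations. Section~\ref{sec:complexity} contains the hardness proof, and
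Section~\ref{sec:conclusion} some final remarks.

\section{Preliminaries}
\label{sec:prelim}

Let $K$ be any field, $\mathbb{X}=\{x_1,\dots,x_n\}$, and let $\T$ be the
set of monomials of $\pring$. We write $\T_{=i}$ and $\T_{\leq i}$ for the
monomials of degree exactly $i$ and at most $i$, and
$\oi^{=i}\coloneqq\oi\cap\T_{=i}$ for $\oi\subseteq\T$. The vector space and
the ideal generated by $M$ are $\vgen{M}$ and $\igen{M}$. If the columns of
a matrix $N$ are indexed by monomials, then $N[U]$ is the submatrix with
columns in $U$. The $0\times0$ matrix has determinant $1$.

Throughout, $I\subseteq\pring$ is a zero-dimensional ideal, i.e.,
$A\coloneqq\pring/I$ has finite dimension.

\begin{defn}
  An \emph{order ideal} is a finite set $\oi\subseteq\T$ containing all
  divisors of its elements. Its \emph{border} is
  $\partial\oi\coloneqq(\{1\}\cup x_1\oi\cup\dots\cup x_n\oi)\setminus\oi$.
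  We call $\oi$ \emph{admissible} if the residue classes of its elements
  form a basis of $A$, i.e., $\pring=I\oplus\vgen{\oi}$. An
  \emph{$\oi$-border basis} of $I$ is a generating set of $I$ of the form
  $\mathcal{G}=\{g_b\mid b\in\partial\oi\}$ with $b-g_b\in\vgen{\oi}$, where
  $\oi$ is admissible.
\end{defn}

Thus only admissible order ideals support a border basis, and it is well
known that all of them do (cf.\ \cite[Section~2]{BP09}). Indeed, let $g_b$
be the component of $b$ in $I$. The space $\igen{\mathcal{G}}+\vgen{\oi}$
contains $1$ and is closed under multiplication by the variables, so it is
all of $\pring$. This forces $\igen{\mathcal{G}}=I$.

Let $I^{\leq i}\coloneqq I\cap\vgen{\T_{\leq i}}$. As in \cite{BP09}, we
identify $I^{\leq i}/I^{\leq i-1}$ with the space
$J_i\subseteq\vgen{\T_{=i}}$ of degree-$i$ components of elements of
$I^{\leq i}$. For $U\subseteq\T_{=i}$ we abbreviate
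\[
  h_i\coloneqq\size{\T_{=i}}-\dim J_i,
  \qquad
  r_i(U)\coloneqq\dim\vgen{U\cup J_i}-\dim J_i .
\]

\begin{defn}
  An order ideal $\oi$ is \emph{degree-compatible} if $\size{\oi^{=i}}=h_i$
  for all $i\in\N$. We denote by $\Lambda(I)$ the set of degree-compatible
  order ideals that support a border basis of $I$.
\end{defn}

In the statement of \cite[Theorem~3.2]{BP09} the requirement of supporting a
border basis is implicit; it is explicit in the surrounding text and in the
proof. Example~\ref{exa:matrix} shows that it is needed.

\section{The order ideal polytope}
\label{sec:polytope}

\subsection{Theoretical point of view}

\begin{defn}[{\cite[Definition~3.1]{BP09}}]
  The \emph{order ideal polytope} $P(I)$ is the set of real vectors
  $(z_m)_{m\in\T}$ satisfying the system in Figure~\ref{fig:polytope}.
\end{defn}

\begin{figure}[ht]
\begin{empheq}[box=\fbox]{align}
  z_{m_1} &\geq z_{m_2}
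    && \forall m_1,m_2\in\T\colon m_1\mid m_2 \label{eq:order}\\
  \sum_{m\in\T_{=i}}z_m &= h_i
    && \forall i\in\N \label{eq:count}\\
  \sum_{m\in U}z_m &\leq r_i(U)
    && \forall i\in\N,\ U\subseteq\T_{=i}\colon\size{U}=h_i
    \label{eq:rank}\\
  z_m &\in[0,1]
    && \forall m\in\T \label{eq:box}
\end{empheq}
\caption{The system defining $P(I)$}
\label{fig:polytope}
\end{figure}

\begin{thm}[Braun and Pokutta]
  \label{thm:main}
  For every zero-dimensional ideal $I$, the map
  $z\mapsto\{m\in\T\mid z_m=1\}$ is a bijection from $P(I)\cap\Z^{\T}$ onto
  $\Lambda(I)$.
\end{thm}

\begin{proof}
  Let $A_i$ be the image of $\vgen{\T_{\leq i}}$ in $A$, with $A_{-1}=0$.
  Choose a basis of $A_0$, extend it to a basis of $A_1$, and so on until
  $A_d=A$. Let $N$ be the matrix whose column $m\in\T$ holds the coordinates
  of $m+I$. Grouping the columns by degree, and the rows by the step at
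  which they were chosen, we have
  \[
    N=\begin{pmatrix}
      N_0 & *      & *   & \cdots\\
          & \ddots & *   & \cdots\\
      0   &        & N_d & \cdots
    \end{pmatrix},
  \]
  where $N_i$ is the matrix of the surjection
  $\vgen{\T_{=i}}\to A_i/A_{i-1}$. A form $f$ lies in its kernel exactly
  when $f-g\in I$ for some $g$ of degree less than $i$, i.e., when
  $f\in J_i$. Hence $N_i$ has $h_i$ rows (none for $i>d$), and
  $\rk N_i[U]=r_i(U)$.

  By definition, the integral solutions of \eqref{eq:order},
  \eqref{eq:count} and \eqref{eq:box} are the characteristic vectors of the
  degree-compatible order ideals $\oi$. For such an $\oi$ the diagonal
  blocks of $N[\oi]$ are square, so
  \begin{equation}
    \label{eq:det}
    \det N[\oi]=\prod_{i}\det N_i[\oi^{=i}].
  \end{equation}
  The left-hand side is nonzero if and only if $\oi$ is admissible. The
  $i$th factor is nonzero if and only if \eqref{eq:rank} holds in degree
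  $i$: if it is nonzero, the columns of $N_i$ in $U\cap\oi$ are independent,
  so $\size{U\cap\oi}\leq\rk N_i[U]$; if it is zero, then $U=\oi^{=i}$
  violates \eqref{eq:rank}.
\end{proof}

Since $h_i=0$ for $i>d$, only finitely many coordinates of $P(I)$ can be
nonzero, so $P(I)$ is a polytope in the usual sense.

\begin{example}[A degree-compatible order ideal without a border basis]
  \label{exa:matrix}
  Let $I$ be generated by $x^2-x$ and $y^2-xy$. In the basis $1,x,y,xy$ of
  $A$, the columns $1,x,y,x^2,xy,y^2$ of $N$ are
  \[
    \left(\begin{array}{c|cc|ccc}
      1&0&0&0&0&0\\ \hline
      0&1&0&1&0&0\\
      0&0&1&0&0&0\\ \hline
      0&0&0&0&1&1
    \end{array}\right).
  \]
  The degree-compatible order ideals are $\{1,x,y,m\}$ with
  $m\in\{x^2,xy,y^2\}$. The choice $m=x^2$ makes the last factor of
  \eqref{eq:det} vanish, and it is cut off by the inequality $z_{x^2}\leq0$.
  The other two choices form $\Lambda(I)$.
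\end{example}

\begin{rem}[All admissible order ideals]
  \label{rem:all}
  A characterization without degree-compatibility, as obtained in
  \cite{BP16}, corresponds to treating $N$ as a single block. Put
  $\mu\coloneqq\dim A$. An order ideal of size $\mu$ lies in
  $\T_{\leq\mu-1}$. On these coordinates keep \eqref{eq:order} and
  \eqref{eq:box}, and require $\sum_m z_m=\mu$ and
  $\sum_{m\in U}z_m\leq\rk N[U]$ for all $U$ of size $\mu$. The last
  sentence of the proof, with $N$ in place of $N_i$, shows that the integral
  points are the admissible order ideals. Here the mismatch between $I$ and
  its leading forms does not arise, and we claim no simplification. To get
  from this statement to Theorem~\ref{thm:main} one still has to compare $N$
  with the $N_i$, which is what \eqref{eq:det} does.
\end{rem}

\subsection{Computational point of view}

The border basis algorithm delivers bases of the spaces $J_i$ rather than
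the matrices $N_i$. For this reason the rank inequalities are restated in
\cite[Lemma~3.6]{BP09} in the following dual form, which is an instance of
matroid duality.

\begin{lem}
  \label{lem:dual}
  Let $B_i$ be a matrix with columns indexed by $\T_{=i}$ whose rows form a
  basis of $J_i$. Then $P(I)$ is unchanged if \eqref{eq:rank} is replaced by
  \[
    \sum_{m\in W}z_m\geq\size{W}-\rk B_i[W]
    \qquad\forall i\in\N,\ W\subseteq\T_{=i}\colon\size{W}=\dim J_i .
  \]
\end{lem}

\begin{proof}
  Let $U\coloneqq\T_{=i}\setminus W$, so that $\size{U}=h_i$. The space
  $J_i\cap\vgen{U}$ is the kernel of $N_i[U]$, and also the kernel of the
  projection of $J_i$ to the coordinates in $W$. Computing its dimension in
  both ways gives $h_i-r_i(U)=\size{W}-\rk B_i[W]$. So the inequality for
  $W$ is \eqref{eq:count} minus the inequality \eqref{eq:rank} for $U$.
\end{proof}

Once $\oi\in\Lambda(I)$ is chosen, the matrix $N$ also yields the border
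basis. For $b\in\partial\oi$, the coefficient vector of $b-g_b\in\vgen{\oi}$
is $N[\oi]^{-1}N[\{b\}]$.

\section{Complexity of finding preferred order ideals}
\label{sec:complexity}

We consider the optimization problem of \cite[Section~5]{BP09}.

\medskip\noindent
\textsc{Max-Order ideal of ideal}: Given generators of a zero-dimensional
ideal and finitely supported weights $c\colon\T\to\Z$, find an admissible
order ideal $\oi$ maximizing $\sum_{m\in\oi}c(m)$.
\medskip

The reduction in \cite{BP09} starts from the clique problem. It takes linear
forms together with all cubic monomials as generators, and it encodes edges
as weights on quadratic monomials. We keep this frame. The linear forms used
there have Vandermonde coefficients, whose minors must not vanish, so the
characteristic has to be zero or large. We use simpler forms and start from
\textsc{Max-Cut}. This problem asks, for a simple graph $(V,E)$, for a set
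$C\subseteq V$ maximizing the number of edges between $C$ and
$V\setminus C$. It is NP-hard \cite{GJS76}.

\begin{thm}
  \label{thm:hard}
  Over every field, \textsc{Max-Order ideal of ideal} is NP-hard. The same
  holds if the order ideal is required to be degree-compatible.
\end{thm}

\begin{proof}
  Take two variables $x_v,y_v$ for each $v\in V$. Let $I$ be generated by
  the differences $x_v-y_v$ and all monomials of degree $3$. For
  $C\subseteq V$ let $\oi_C$ consist of the monomials of degree at most $2$
  in the variables $x_v$ with $v\in C$ and $y_v$ with $v\notin C$.

  The substitution $x_v,y_v\mapsto t_v$ is a graded isomorphism from $A$
  onto the quotient of $K[t_v\mid v\in V]$ by its cubic monomials, and it
  maps $\oi_C$ bijectively onto the monomial basis. So $\oi_C$ is admissible
  and degree-compatible. Conversely, an admissible $\oi$ contains no
  monomial of degree $3$ or more, and never both $x_v$ and $y_v$. Being
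  closed under divisors, it lies in $\oi_C$ for
  $C\coloneqq\{v\mid x_v\in\oi\}$. As both are bases, $\oi=\oi_C$.

  Give weight $1$ to $x_uy_v$ and $x_vy_u$ for each edge $uv$, and weight
  $0$ to all other monomials. The instance has polynomial size, and the
  weight of $\oi_C$ is the number of edges between $C$ and $V\setminus C$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} separates the roles of the constraints.
The equations \eqref{eq:count} make the diagonal blocks square, and the
inequalities \eqref{eq:rank} make them invertible. The divisibility
conditions \eqref{eq:order} play no part in \eqref{eq:det}, so they may be
exchanged for others. For example, replacing them by
$z_m\leq\sum_{j\colon x_j\mid m}z_{m/x_j}$ for $m\neq1$ gives, with the same
proof, the monomial bases of $A$ that have $h_i$ elements in each degree $i$
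and are connected to $1$ in the sense of Mourrain \cite{Mou99}.

\end{document}
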